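\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem*{MainTheorem}{Main theorem}
\newtheorem*{MainCorollary}{Corollary}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Remark}[Proposition]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\nc}{nc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\LC}{LC}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\OO}{O}
\renewcommand{\Re}{\mathrm{Re}\,}
\newcommand{\bi}{\mathbf i}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathbb P}

\begin{document}

\title{Pseudo-Riemannian Crofton formulas by Wick rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

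\begin{abstract}
Bernig, Faifman and Solanes found Crofton formulas for the intrinsic volumes of pseudospheres, pseudo-Euclidean and pseudohyperbolic spaces of any signature. We give a short proof of their theorem. Once it is paired with a smooth test valuation, the Riemannian Crofton formula becomes an identity between two holomorphic functions of the ambient quadratic form, and the indefinite formula is its boundary value. The limit on the Grassmannian is controlled by a first order differential equation, and the limit on the cosphere bundle by the one-variable distributions $(t-\bi 0)^s$. One argument covers all signatures and all values of the curvature.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Crofton formulas}

The intrinsic volumes $\mu_k$ of a set can be recovered from the Euler characteristics of its sections. Let $X$ be the unit sphere $S^n$ or the Euclidean space $\R^n$, and let $\kappa\in\{1,0\}$ be its curvature. For a compact submanifold with corners $A\subset X$ one has
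\begin{equation}\label{eq:classical}
\pi\omega_{k-1}\int\chi(A\cap E)\,dE=\sum_{j\geq0}b_{k,j}\,\kappa^j\mu_{k+2j}(A),\qquad
b_{k,j}:=\frac{\omega_{k-1}}{\omega_{k+2j-1}}\binom{-\frac k2}{j},
\end{equation}
see \cite{santalo,fu_wannerer}. Here $\omega_k=\pi^{k/2}/\Gamma(\frac k2+1)$, and $E$ runs over the great spheres or affine planes of codimension $k$. The measure $dE$ is isometry invariant. It has mass one in the spherical case, while in the flat case \eqref{eq:classical} fixes its normalization.

For an indefinite metric the stabilizer of a point is not compact, and the analogous integrals usually diverge. Lorentzian formulas for special classes of sets were obtained in \cite{birman,solanes_teufel}, among others. In general one has to admit distributions, both as Crofton measures and as valuations. This was done for flat spaces in \cite{alesker_faifman,bernig_faifman,faifman}. Bernig, Faifman and Solanes then defined intrinsic volumes on all pseudo-Riemannian manifolds \cite{bfs_curvature}, and extended \eqref{eq:classical} to every signature and curvature \cite{bfs_crofton}. Our purpose is to give a simple proof of the latter result.

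\subsection{Results}

Let $V=\R^{p,q}$ with its standard quadratic form $Q$. A \emph{generalized pseudosphere} of curvature $\sigma$ is the quadric $M=\{Q=\sigma^{-1}\}$ if $\sigma\neq0$, and $M=V$ if $\sigma=0$. Put $n=\dim M$ and fix $0\leq k\leq n$. The sections of codimension $k$ are parametrized by
\begin{displaymath}
\mathcal G_k:=\Gr_{n+1-k}(V)\quad\text{if }\sigma\neq0,\qquad \mathcal G_k:=\overline{\Gr}_{n-k}(V)\quad\text{if }\sigma=0,
\end{displaymath}
where the bar indicates affine subspaces. A distribution $m$ on $\mathcal G_k$ defines a generalized valuation $\Cr(m)$ on $M$, whose value on a compactly supported smooth valuation $\psi$ is
\begin{equation}\label{eq:crofton_map}
\langle\Cr(m),\psi\rangle:=\int_{\mathcal G_k}\psi(E\cap M)\,dm(E).
\end{equation}
Let $m_k$ be the invariant distribution introduced in \cite{bfs_crofton}; we construct it anew in Section \ref{sec:measure}. Set $\varrho=\sqrt{\sigma^{-1}}\in\R_{>0}\cup\bi\R_{>0}$ if $\sigma\neq 0$ and $\varrho=1$ if $\sigma=0$, and define
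\begin{displaymath}
\Cr_k^M:=\pi\omega_{k-1}\varrho^k\Cr(m_k).
\end{displaymath}

\begin{MainTheorem}[\cite{bfs_crofton}]
For every generalized pseudosphere $M$, of any signature and any curvature $\sigma$, the following identity of generalized valuations holds:
\begin{displaymath}
\Cr_k^M=\sum_{j\geq0}\frac{\omega_{k-1}}{\omega_{k+2j-1}}\binom{-\frac k2}{j}\sigma^j\mu_{k+2j}.
\end{displaymath}
\end{MainTheorem}

The only earlier proof we know of is that of \cite{bfs_crofton}. There $m_k$ is built from Muro's distributions on symmetric matrices \cite{muro}, and is shown to be a limit of smooth measures $m_k^z$ in the normal H\"ormander topology. The Hadwiger-type theorem of \cite{bfs_uniqueness} determines the formula up to coefficients. These are reduced to de Sitter space by restriction, and are computed by analytic continuation on two families of templates. Evaluating the distributions on subsets rests on a detailed study of the wave front set of $E\mapsto\chi(A\cap E)$. Further arguments give the cases $\sigma<0$ and $\sigma=0$.

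We keep the measures $m_k^z$, and the idea of continuing in $z$, from \cite{bfs_crofton}. The difference is that we continue the whole formula, tested against a smooth valuation, and not its values on particular sets. Then no coefficients remain to be found, and weak convergence is all that is needed. With $P$ the standard Euclidean form, we write \eqref{eq:classical} for the positive definite forms $Q+zP$, $z>1$. Both sides extend holomorphically to $\C\setminus(-\infty,1]$, and we let $z=\bi\epsilon\to0$. The two limits are computed in Propositions \ref{prop:limit_grassmannian} and \ref{prop:limit_mu}.

Apart from elementary distribution theory, the inputs are the Riemannian formula \eqref{eq:classical}, a standard formula for the Alesker product, and the differential forms that define $\mu_k$. No result of \cite{bfs_crofton} enters the proof.

The same argument applies to subsets.

\begin{MainCorollary}
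Let $A\subset M$ be a compact domain with smooth boundary, or a compact submanifold without boundary. If the conormal cycle of $A$ is transversal to the light cone, then
\begin{displaymath}
\lim_{\epsilon\to0^+}\pi\omega_{k-1}\varrho^k\int_{\mathcal G_k}\chi(A\cap E)\,dm_k^{\bi\epsilon}(E)=\sum_{j\geq0}b_{k,j}\,\sigma^j\mu_{k+2j}(A).
\end{displaymath}
\end{MainCorollary}

Under additional assumptions such as strict convexity, it is shown in \cite{bfs_crofton} that $m_k$ and $\chi(A\cap\bullet)$ have disjoint wave front sets. That is a separate statement, which we neither use nor reprove.

Two further ideas come from elsewhere. Reaching an indefinite metric through complex ones is the Wick rotation familiar from physics, see \cite{louko_sorkin,kontsevich_segal}. The proof of Proposition \ref{prop:limit_grassmannian} adapts the classical argument for boundary values of holomorphic functions of moderate growth \cite[Theorem 3.1.11]{hormander}. In representation theory, invariant distribution vectors are obtained from spherical vectors in a similar way \cite{gko,simon}.

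\subsection{Plan of the paper}

Section \ref{sec:prelim} collects the background on valuations. The Crofton distribution is constructed in Section \ref{sec:measure}, and the main theorem is proved in Section \ref{sec:proof}. Section \ref{sec:forms} is a supplement. It checks our way of writing the definition of $\mu_k$ against the axiomatic characterization of the intrinsic volumes, and is the only place where wave front sets or a uniqueness theorem occur.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

Complex powers are taken with the principal branch on $\C\setminus(-\infty,0]$. Limits of distributions are weak limits unless stated otherwise. We often use that if distributions $u_\epsilon$ converge, and smooth forms $f_\epsilon$ converge in $C^\infty$ on compact sets, then $u_\epsilon f_\epsilon$ converges to the product of the limits \cite[Theorem 2.1.8]{hormander}.

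If $0$ is a regular value of a smooth real function $f$, then
\begin{equation}\label{eq:i0}
(f-\bi0)^s:=\lim_{\epsilon\to0^+}(f-\bi\epsilon)^s
\end{equation}
exists for all $s$, and is the pull-back of the distribution $(t-\bi0)^s$ on the line \cite[Section 3.2 and Theorem 6.1.2]{hormander}. For smooth $u>0$ we have $(uf-\bi0)^s=u^s(f-\bi0)^s$.

\subsection{Smooth and generalized valuations}

We refer to \cite{alesker_iv,alesker_bernig} and \cite[Section 2]{bfs_curvature} for the following. Let $X$ be an oriented $n$-manifold with cosphere bundle $\p_X$. Smooth complex forms $\phi\in\Omega^n(X)$ and $\eta\in\Omega^{n-1}(\p_X)$ define the smooth valuation
\begin{displaymath}
[[\phi,\eta]](A)=\int_A\phi+\int_{\nc(A)}\eta,
\end{displaymath}
where $\nc(A)$ is the conormal cycle. Those of compact support form the space $\mathcal V_c^\infty(X)$, whose dual is the space $\mathcal V^{-\infty}(X)$ of generalized valuations. A smooth valuation $\varphi$ is regarded as a generalized one by $\langle\varphi,\psi\rangle=(\varphi\cdot\psi)(X)$, where the dot is the Alesker product. Each $\psi\in\mathcal V_c^\infty(X)$ determines a smooth function $\zeta_\psi$ and a smooth $n$-form $\tau_\psi$, both compactly supported, such that
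\begin{equation}\label{eq:pairing}
\langle[[\phi,\eta]],\psi\rangle=\int_X\zeta_\psi\,\phi+\int_{\p_X}\eta\wedge\tau_\psi.
\end{equation}
When $\phi,\eta$ are generalized forms, \eqref{eq:pairing} is the definition of $[[\phi,\eta]]\in\mathcal V^{-\infty}(X)$. In particular $[[\phi,\eta]]$ is weakly continuous in $(\phi,\eta)$.

If $\sigma\neq0$, radial projection identifies $M$ with an open subset of the sphere of rays in $V$, and we extend $\psi\in\mathcal V_c^\infty(M)$ by zero. Locally on $\mathcal G_k$ we may write $E=T_EE_0$, with a rotation (or, for $\sigma=0$, a Euclidean motion) $T_E$ depending smoothly on $E$. Then $\psi(E\cap M)$ is obtained by integrating smoothly varying forms over a fixed great sphere or plane and over its conormal cycle. Hence $E\mapsto\psi(E\cap M)$ lies in $C_c^\infty(\mathcal G_k)$ and depends continuously on $\psi$, so that \eqref{eq:crofton_map} makes sense.

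\begin{Lemma}\label{lem:riemannian}
Let $X$ be $S^n$ or $\R^n$, and let $\psi\in\mathcal V_c^\infty(X)$. Then
\begin{displaymath}
\pi\omega_{k-1}\int\psi(E)\,dE=\sum_{j\geq0}b_{k,j}\,\kappa^j\langle\mu_{k+2j},\psi\rangle.
\end{displaymath}
\end{Lemma}

\begin{proof}
We use the following formula for the product, see \cite[Theorem A.1]{bernig_fu_solanes} and \cite{fu}. Let $B\subset X$ be a compact submanifold with corners, and $f$ a smooth function on the isometry group. Then $\varphi(A)=\int\chi(A\cap TB)f(T)\,dT$ is a smooth valuation, and $(\varphi\cdot\psi)(A)=\int\psi(A\cap TB)f(T)\,dT$.

On $S^n$ take $A=S^n$, a great sphere $B$, and $f=1$. On $\R^n$ take a ball $A$ whose interior contains the support of $\psi$, a large disc $B$ in a plane $E_0$, and a cut-off function $f$ of integral one in the translations along $E_0$. In both cases $\varphi$ agrees near $A$ with $\int\chi(\bullet\cap E)\,dE$, and $(\varphi\cdot\psi)(A)=\int\psi(E)\,dE$. Now apply \eqref{eq:classical}.
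\end{proof}

\subsection{Intrinsic volumes}

Let $(X,g)$ be an oriented pseudo-Riemannian $n$-manifold of negative index $q_X$, with real volume form $\vol_g$. We view the dual metric $g^*$ as a function of $\xi\in T^*X$.

On $T^*X\setminus0$ consider forms with values in $\bigwedge TX$, multiplied by the rule $(\alpha\otimes u)(\beta\otimes v)=(\alpha\wedge\beta)\otimes(u\wedge v)$. We need the vector $\nu$ that is $g$-dual to $\xi$, its covariant differential $\nabla\nu$, the solder form $\theta$, and the curvature form $\Omega$. The last one is made $\bigwedge^2TX$-valued by raising an index, so that $\Omega=\sigma\theta^2$ in constant curvature $\sigma$. For $0\leq 2j\leq l$ put
\begin{displaymath}
\rho_{l,j}:=\vol_g\big(\nu\,\Omega^j\theta^{l-2j}(\nabla\nu)^{n-1-l}\big)\quad(l<n),\qquad
\rho_{n,j}:=\vol_g\big(\Omega^j\theta^{n-2j}\big).
\end{displaymath}
For $l<n$, the form $\rho_{l,j}$ is homogeneous of degree $n-l$ in $\xi$, and its contraction with the radial field vanishes. We may therefore define
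\begin{displaymath}
\Theta_{l,j}:=\bi^{q_X}\big[\big[0,(g^*-\bi0)^{-\frac{n-l}2}\rho_{l,j}\big]\big]\quad(l<n),\qquad
\Theta_{n,j}:=\bi^{q_X}[[\rho_{n,j},0]].
\end{displaymath}
Here $\p_X$ is realized as the unit cosphere bundle of any auxiliary Riemannian metric. On it $0$ is a regular value of $g^*$, so \eqref{eq:i0} applies, and by homogeneity the choice of metric does not matter.

If $g$ is Riemannian, the $\rho_{l,j}$ are Chern's forms \cite{chern}, denoted $\phi_{lj}$ and $\psi_j$ in \cite[Section 2.2]{fu_wannerer}. The intrinsic volumes are then
\begin{equation}\label{eq:def_mu}
\mu_k=\sum_{0\leq j\leq\frac{n-k}2}c_{n,k,j}\,\Theta_{k+2j,j}
\end{equation}
with real constants $c_{n,k,j}$ that depend only on the indices \cite[Section 3]{fu_wannerer}. We will not need their values.

In arbitrary signature, $\mu_k$ is given by the same formula \eqref{eq:def_mu} with the same constants. This is the definition of \cite[Section 5]{bfs_curvature}, written without frames and with the real and imaginary parts of $(t-\bi0)^s$ kept together. Since our notation differs from theirs and the sign in front of $\bi0$ matters, an independent derivation is included in Section \ref{sec:forms}.

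In constant curvature $\sigma$ we have $\rho_{l,j}=\sigma^j\rho_{l,0}$. Writing $\Theta_l:=\Theta_{l,0}$, we get
\begin{equation}\label{eq:mu_space_form}
\mu_k=\sum_jc_{n,k,j}\,\sigma^j\,\Theta_{k+2j}.
\end{equation}

\section{The invariant distribution on the Grassmannian}\label{sec:measure}

\subsection{A holomorphic family of measures}

Write $Q(x,y)=P(Jx,y)$ with $J=\mathrm{diag}(I_p,-I_q)$. Determinants are taken with respect to $P$, and $dE$ now denotes the measure on $\mathcal G_k$ that appears in \eqref{eq:classical} for the Euclidean structure $P$. Put
\begin{displaymath}
U:=\C\setminus(-\infty,1],\qquad G_z:=Q+zP,\qquad \delta(z):=(z+1)^{\frac p2}(z-1)^{\frac q2}.
\end{displaymath}
Thus $\delta(z)^2=\det G_z$, and $\delta(\bi\epsilon)\to\bi^q$ as $\epsilon\to0^+$. Since $J^2=1$, the dual form on $V^*$ is
\begin{equation}\label{eq:dual}
G_z^*=\frac{Q^*-zP^*}{1-z^2}.
\end{equation}
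For $z\in U$, the numbers $z+1$ and $z-1$ are both positive, or both lie in the upper half-plane, or both in the lower one. The same holds for their inverses. Consequently
\begin{equation}\label{eq:slit}
G_z(x),\ G_z^*(\xi)\in\C\setminus(-\infty,0]\qquad\text{for all } z\in U,\ x\in V\setminus0,\ \xi\in V^*\setminus0.
\end{equation}

Let $r=\dim V-k$. For $E\in\Gr_r(V)$ let $H=H_E$ be the Gram matrix of $Q|_E$ in a $P$-orthonormal basis. Its eigenvalues $t_1,\dots,t_r$ lie in $[-1,1]$, so that
\begin{displaymath}
F_z^\lambda(E):=\exp\big(\lambda\tr\log(H_E+z)\big)=\prod_{a=1}^r(t_a+z)^\lambda
\end{displaymath}
is smooth in $E$ and holomorphic in $(z,\lambda)\in U\times\C$. On an affine subspace we evaluate it at the parallel linear one. Following \cite{bfs_crofton}, where $z=2\zeta$, define the smooth measures
\begin{displaymath}
m_k^z:=\delta(z)^{n+1-k}F_z^{-\frac{n+1}2}\,dE,\qquad z\in U.
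\end{displaymath}

\begin{Lemma}\label{lem:real_z}
For real $z>1$, $m_k^z$ is the measure that appears in \eqref{eq:classical} for the Euclidean structure $G_z$.
\end{Lemma}

\begin{proof}
Let $T\in\GL(V)$, and let $d_E$ be the factor by which $T$ multiplies $P$-volume on $E$. On $V/E$ the factor is $|\det T|/d_E$. The tangent space of $\Gr_r(V)$ is $\Hom(E,V/E)$, so the Jacobian of $T$ on $\Gr_r(V)$ is $d_E^{-k}(|\det T|/d_E)^r$. On the affine Grassmannian there is one more factor $|\det T|/d_E$. In both cases,
\begin{equation}\label{eq:jacobian}
T^*dE=|\det T|^{n+1-k}d_E^{-(n+1)}dE.
\end{equation}
If $G_z=T^*P$, the measure in question is $T^*dE$, and $|\det T|=\delta(z)$, $d_E^2=\det(H_E+z)$.
\end{proof}

\subsection{The boundary value}

\begin{Proposition}\label{prop:limit_grassmannian}
For every $\lambda\in\C$, the limit $F^\lambda:=\lim_{\epsilon\to0^+}F_{\bi\epsilon}^\lambda$ exists as a generalized function on $\Gr_r(V)$. It is entire in $\lambda$. For $\Re\lambda>0$ it is the continuous function
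\begin{equation}\label{eq:positive_lambda}
F^\lambda(E)=e^{\bi\pi h(E)\lambda}\,|\det H_E|^\lambda,
\end{equation}
where $h(E)$ is the negative index of $Q|_E$.
\end{Proposition}

\begin{proof}
We show that differentiating in $z$ amounts to differentiating along the Grassmannian. Let $Z$ be the vector field generating the flow $E\mapsto e^{tJ}E$, and let $(u_a)$ be a $P$-orthonormal basis of $E$. As $J^2=1$, the Gram matrices of $G_z$ and of $P$ in the basis $(e^{tJ}u_a)$ are
\begin{displaymath}
H+z+2t(1+zH)+O(t^2)\qquad\text{and}\qquad 1+2tH+O(t^2).
\end{displaymath}
The quotient of their determinants is $\det(H_{e^{tJ}E}+z)$. Using $1+zH=z(H+z)+1-z^2$, we find
\begin{align*}
\tfrac12Z\log\det(H+z)&=\tr\big((H+z)^{-1}(1+zH)\big)-\tr H\\
&=(1-z^2)\,\partial_z\log\det(H+z)+rz-\tr H.
\end{align*}
Therefore
\begin{equation}\label{eq:ode}
(1-z^2)\,\partial_zF_z^\lambda=\tfrac12ZF_z^\lambda+\lambda(\tr H-rz)F_z^\lambda.
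\end{equation}

Put $z=\bi\epsilon$, so that $1-z^2=1+\epsilon^2$. Iterating \eqref{eq:ode} gives $\partial_\epsilon^LF_{\bi\epsilon}^\lambda=D_LF_{\bi\epsilon}^\lambda$ for every $L$. Here $D_L$ is a differential operator of order at most $L$ on $\Gr_r(V)$, whose coefficients are polynomial in $\lambda$ and smooth in $(E,\epsilon)$ for all real $\epsilon$, including $\epsilon=0$.

Let $|\lambda|\leq R$ and $0<\epsilon\leq1$. From $\epsilon\leq|t_a+\bi\epsilon|\leq2$ we get $|F_{\bi\epsilon}^\lambda|\leq C\epsilon^{-rR}$. Take $f\in C^\infty(\Gr_r(V))$, and let $w(\epsilon)$ be the integral of $fF_{\bi\epsilon}^\lambda$ with respect to the $\OO(P)$-invariant probability measure. Integrating by parts,
\begin{displaymath}
|w^{(L)}(\epsilon)|\leq C_L\|f\|_{C^L}\,\epsilon^{-rR},
\end{displaymath}
with an exponent that does not depend on $L$. Choose $L\geq rR+2$. Taylor's formula for $w'$ at the point $1$ yields
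\begin{displaymath}
|w'(\epsilon)|\leq C\|f\|_{C^L}\Big(1+\int_\epsilon^1(s-\epsilon)^{L-2}s^{-rR}\,ds\Big)\leq 2C\|f\|_{C^L}.
\end{displaymath}
Hence $w(\epsilon)$ converges as $\epsilon\to0^+$, uniformly for $|\lambda|\leq R$. The limit is bounded by a multiple of $\|f\|_{C^L}$ and is holomorphic in $\lambda$. Finally, for $\Re\lambda>0$ the functions $F_{\bi\epsilon}^\lambda$ converge uniformly to \eqref{eq:positive_lambda}.
\end{proof}

\begin{Definition}
The Crofton distribution on $\mathcal G_k$ is
\begin{displaymath}
m_k:=\bi^{(n+1-k)q}F^{-\frac{n+1}2}\,dE.
\end{displaymath}
\end{Definition}

In the flat case, a test function on $\mathcal G_k$ is first integrated over each family of parallel planes, which produces a smooth function on $\Gr_r(V)$. In all cases, Proposition \ref{prop:limit_grassmannian} gives
\begin{equation}\label{eq:limit_m}
\lim_{\epsilon\to0^+}m_k^{\bi\epsilon}=m_k.
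\end{equation}

The distribution $m_k$ is isometry invariant. Indeed, for $T\in\OO(Q)$ the relation $F^\lambda(TE)=d_E^{-2\lambda}F^\lambda(E)$ follows from \eqref{eq:positive_lambda} when $\Re\lambda>0$, and so holds for all $\lambda$. At $\lambda=-\frac{n+1}2$ this factor cancels the one in \eqref{eq:jacobian}. Translation invariance in the flat case is clear.

\begin{Remark}
{\rm These are the distributions called $m_k$ (for $\sigma\neq0$) and $\check m_k$ (for $\sigma=0$) in \cite{bfs_crofton}. They are defined there by the same expression, with $F^\lambda$ constructed as a pull-back from the space of symmetric matrices. That family is also the analytic continuation of \eqref{eq:positive_lambda}, so it equals ours. The flat measure $dE$ is normalized there as the limit of $t^{-k}$ times the spherical one, carried to a tangent space by central projection and a homothety of ratio $t\to0$. Applying the spherical formula \eqref{eq:classical} to a shrinking $k$-simplex shows that this is our normalization.}
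\end{Remark}

\section{Proof of the Crofton formulas}\label{sec:proof}

\subsection{A holomorphic family of intrinsic volumes}

For real $z>1$ let $X_z$ be the unit sphere $\{G_z=1\}$ if $\sigma\neq0$, and the Euclidean space $(V,G_z)$ if $\sigma=0$. Its curvature is $\kappa=1$ or $\kappa=0$, respectively, so that always
\begin{equation}\label{eq:curvatures}
\kappa\varrho^{-2}=\sigma.
\end{equation}
We regard $M$ as an open subset of $X_z$, by the radial projection $x\mapsto G_z(x)^{-1/2}x$ in the first case and by the identity in the second. Let $\mu_k^z$ be the restriction to $M$ of the Riemannian intrinsic volume of $X_z$.

\begin{Proposition}\label{prop:limit_mu}
The family $\mu_k^z$ extends to a family of smooth valuations on $M$, represented by forms that depend holomorphically on $z\in U$. In $\mathcal V^{-\infty}(M)$ we have
\begin{displaymath}
\lim_{\epsilon\to0^+}\mu_k^{\bi\epsilon}=\varrho^{-k}\mu_k^M.
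\end{displaymath}
\end{Proposition}

\begin{proof}
Suppose first that $\sigma\neq0$. Let $B$ be a non-degenerate real quadratic form on $V$, viewed also as a map $V\to V^*$. Consider a quadric $\{B=c\}$ with $c\neq0$, oriented by $\det(x\wedge\bullet)$. Its cotangent space at $x$ is $\{\xi\in V^*:\xi(x)=0\}$, and
\begin{displaymath}
g^*=B^*(\xi),\qquad\nu=B^{-1}\xi,\qquad\theta=dx,\qquad\nabla\nu\equiv B^{-1}d\xi\mod x.
\end{displaymath}
Its volume form is $|\det B/c|^{1/2}\det(x\wedge\bullet)$. Thus $\rho_{l,0}=|\det B/c|^{1/2}\alpha_l^B$, where
\begin{displaymath}
\alpha_l^B:=\det\big(x\;B^{-1}\xi\;(dx)^l(B^{-1}d\xi)^{n-1-l}\big)\quad(l<n),\qquad\alpha_n^B:=\det\big(x\,(dx)^n\big).
\end{displaymath}
We apply this both to $M$ and to $X_z$.

The radial projection $M\to X_z$ preserves orientation and leaves $[\xi]$ unchanged. Replacing $x$ by $fx$, for a positive function $f$, multiplies $\alpha_l^B$ by $f^{l+1}$, since the terms with $df$ contain $x\wedge x$. So for $z>1$ the valuation $\Theta_l$ of $X_z$ is represented on $M$ by the form
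\begin{equation}\label{eq:eta}
\eta_l^z:=\delta(z)\;G_z(x)^{-\frac{l+1}2}\;G_z^*(\xi)^{-\frac{n-l}2}\;\alpha_l^{G_z}.
\end{equation}
It lives on $\p_M=\{(x,\xi):x\in M,\ \xi(x)=0,\ P^*(\xi)=1\}$ if $l<n$, and on $M$ if $l=n$. By \eqref{eq:slit}, formula \eqref{eq:eta} defines a smooth form for every $z\in U$, holomorphic in $z$. Call the corresponding valuation $\Theta_l^z$. In view of \eqref{eq:mu_space_form}, the desired extension is
\begin{equation}\label{eq:mu_z}
\mu_k^z=\sum_jc_{n,k,j}\,\kappa^j\,\Theta_{k+2j}^z.
\end{equation}

Now let $z=\bi\epsilon$ and $\epsilon\to0^+$. We have $\delta(z)\to\bi^q$. Moreover, in $C^\infty$ on compact sets,
\begin{displaymath}
\alpha_l^{G_z}\to\alpha_l^Q,\qquad G_z(x)^{\frac12}=\big(\sigma^{-1}+\bi\epsilon P(x)\big)^{\frac12}\to\varrho.
\end{displaymath}
Only the remaining factor of \eqref{eq:eta} becomes singular. By \eqref{eq:dual} and \eqref{eq:i0}, with $g$ the metric of $M$,
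\begin{displaymath}
G_z^*(\xi)^s=(1+\epsilon^2)^{-s}(g^*-\bi\epsilon)^s\to(g^*-\bi0)^s.
\end{displaymath}
The index $q_M$ of $M$ is $q$ for $\sigma>0$ and $q-1$ for $\sigma<0$, so $\bi^q\varrho^{-1}=\bi^{q_M}|\varrho|^{-1}$ in both cases. Also $\rho_{l,0}=|\varrho|^{-1}\alpha_l^Q$ on $M$. Altogether,
\begin{displaymath}
\eta_l^{\bi\epsilon}\to\varrho^{-l}\,\bi^{q_M}(g^*-\bi0)^{-\frac{n-l}2}\rho_{l,0},\qquad\text{hence}\qquad\Theta_l^{\bi\epsilon}\to\varrho^{-l}\Theta_l^M.
\end{displaymath}

If $\sigma=0$, then $\xi$ is any nonzero element of $V^*$, and $\nabla\nu=B^{-1}d\xi$. Omit the factor $x$ from $\alpha_l^B$ and the power of $G_z(x)$ from \eqref{eq:eta}. Then $\rho_{l,0}=|\det B|^{1/2}\alpha_l^B$ and $q_M=q$. The same limits give $\Theta_l^{\bi\epsilon}\to\Theta_l^M$, which is the previous conclusion with $\varrho=1$.

In either case, \eqref{eq:mu_z}, \eqref{eq:curvatures} and \eqref{eq:mu_space_form} yield
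\begin{displaymath}
\mu_k^{\bi\epsilon}\to\sum_jc_{n,k,j}\,\kappa^j\varrho^{-k-2j}\Theta_{k+2j}^M=\varrho^{-k}\mu_k^M.\qedhere
\end{displaymath}
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of the main theorem]
Fix $\psi\in\mathcal V_c^\infty(M)$ and let $z>1$. Apply Lemma \ref{lem:riemannian} on $X_z$ to $\psi$, extended by zero. By Lemma \ref{lem:real_z} the result reads
\begin{equation}\label{eq:identity}
\pi\omega_{k-1}\int_{\mathcal G_k}\psi(E\cap M)\,dm_k^z(E)=\sum_{j\geq0}b_{k,j}\,\kappa^j\langle\mu_{k+2j}^z,\psi\rangle.
\end{equation}
The function $\psi(E\cap M)$ does not depend on $z$, and neither do $\zeta_\psi$ and $\tau_\psi$ in \eqref{eq:pairing}. Hence both sides are holomorphic on the connected set $U$, and \eqref{eq:identity} holds throughout $U$. Put $z=\bi\epsilon$ and let $\epsilon\to0^+$. By \eqref{eq:limit_m} and Proposition \ref{prop:limit_mu},
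\begin{displaymath}
\pi\omega_{k-1}\langle\Cr(m_k),\psi\rangle=\sum_{j\geq0}b_{k,j}\,\kappa^j\varrho^{-k-2j}\langle\mu_{k+2j}^M,\psi\rangle.
\end{displaymath}
Multiplying by $\varrho^k$ and using \eqref{eq:curvatures} completes the proof.
\end{proof}

\begin{proof}[Proof of the corollary]
The function $\chi(A\cap\bullet)$ is integrable and compactly supported. So \eqref{eq:classical} on $X_z$ extends, as above, to
\begin{displaymath}
\pi\omega_{k-1}\int_{\mathcal G_k}\chi(A\cap E)\,dm_k^z(E)=\sum_{j\geq0}b_{k,j}\,\kappa^j\mu_{k+2j}^z(A),\qquad z\in U.
\end{displaymath}
The hypothesis says that $0$ is a regular value of $g^*$ on the closed manifold $\nc(A)$, and $\mu_l(A)$ is computed by restricting the forms in \eqref{eq:def_mu} to $A$ and $\nc(A)$. Applying \eqref{eq:i0} on $\nc(A)$, the proof of Proposition \ref{prop:limit_mu} gives $\mu_l^{\bi\epsilon}(A)\to\varrho^{-l}\mu_l(A)$.
\end{proof}

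\section{The forms defining the intrinsic volumes}\label{sec:forms}

A reader who takes \eqref{eq:def_mu} as the definition of $\mu_k$ may skip this section. Its aim is to confirm that formula without comparing sign conventions. We use the following facts from \cite[Theorem D and Proposition 1.2]{bfs_curvature}.
\begin{enumerate}
\item Suppose that each pseudo-Riemannian manifold $X$ is assigned some $\varphi^X\in\mathcal V^{-\infty}(X)$, and that $e^*\varphi^X$ is defined and equals $\varphi^Y$ for every isometric immersion $e:Y\looparrowright X$. Then $\varphi=\sum_{l\geq0}a_l\mu_l+\sum_{l\geq1}a'_l\overline{\mu_l}$ with unique constants $a_l,a_l'$.
\item The valuation $\mu_l$ extends the Riemannian intrinsic volume. It is multiplied by $t^l$ when $g$ is multiplied by $t^2$, $t>0$, and it equals $\bi^{q_X}\vol$ when $\dim X=l$.
\end{enumerate}

\begin{Proposition}
Let $\widetilde\mu_k$ be the right hand side of \eqref{eq:def_mu}, with the Riemannian constants. Then $\widetilde\mu_k=\mu_k$ on every pseudo-Riemannian manifold.
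\end{Proposition}

\begin{proof}
We verify the hypothesis of (1). It is local, so let $Y\subset(X,g)$ be a small non-degenerate submanifold. Choose a $g$-orthonormal frame on $X$ whose first $\dim Y$ vectors are tangent to $Y$ along $Y$. Let $h$ be the Riemannian metric that makes this frame orthonormal. On every tangent space of $X$ and of $Y$, the pair $(g,h)$ is then a copy of some $(Q,P)$.

For $z\in U$, the complex metric $g_z=g+zh$ is non-degenerate. Its Levi-Civita connection and curvature are given by the usual formulas, and we take $\delta(z)\vol_h$ as its volume form. By \eqref{eq:slit}, the Riemannian formula \eqref{eq:def_mu} defines smooth valuations $\mu_k^{X,z}$, and likewise $\mu_k^{Y,z}$, holomorphic in $z\in U$. For $z>1$, Weyl's principle for Riemannian manifolds gives $\mu_k^{X,z}|_Y=\mu_k^{Y,z}$. This persists for all $z\in U$.

Let $z=\bi\epsilon\to0$. The forms $\rho_{l,j}$ of $g_z$ converge in $C^\infty$ to $\bi^{q_X}$ times those of $g$. On the $h$-unit cosphere bundle, \eqref{eq:dual} gives $(g_z^*)^s=(1+\epsilon^2)^{-s}(g^*-\bi\epsilon)^s$. By \cite[Theorem 8.2.4]{hormander} this tends to $(g^*-\bi0)^s$ in the H\"ormander topology of the cone $\Gamma$ conormal to $\LC^*=\{g^*=0\}\subset\p_X$. The defining currents of a valuation arise from its forms by a differential operator and by integration over the fibers of $\p_X$, and these fibers are transversal to $\LC^*$. Hence $\mu_k^{X,\bi\epsilon}\to\widetilde\mu_k^X$ in the space $\mathcal V^{-\infty}_{\emptyset,\Gamma}(X)$ of generalized valuations with wave front set in $(\emptyset,\Gamma)$. In the same way $\mu_k^{Y,\bi\epsilon}\to\widetilde\mu_k^Y$.

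The form $g^*$ is non-degenerate on the cotangent spaces of $X$ and on the conormal spaces of $Y$. So $\LC^*$ is transversal to $\p_X|_Y$ and to the conormal bundle of $Y$. Under these conditions, restriction to $Y$ is defined and sequentially continuous on $\mathcal V^{-\infty}_{\emptyset,\Gamma}(X)$ \cite[Definition 3.5.2 and Claim 3.5.4]{alesker_intgeo}. We conclude that $\widetilde\mu_k^X|_Y=\widetilde\mu_k^Y$.

Now expand $\widetilde\mu_k$ as in (1). Multiplying $g$ by $t^2$ multiplies $\Theta_{l,j}$ by $t^{l-2j}$, hence $\widetilde\mu_k$ by $t^k$. So only the terms with $l=k$ occur. The Riemannian case gives $a_0=1$ for $k=0$, and $a_k+a_k'=1$ for $k\geq1$. On a $k$-manifold of index one, $\widetilde\mu_k=\bi\vol=\mu_k$, which gives $a_k-a_k'=1$. Thus $\widetilde\mu_k=\mu_k$.
\end{proof}

\end{document}
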